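\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\oc}{\otimes_{\rm c}}
\newcommand{\id}{{\rm id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Namioka--Phelps tests for arbitrary operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavruk proved that a unital C*-algebra is nuclear if its minimal and maximal tensor products with a generalized Namioka--Phelps space, other than the square, are completely order isomorphic. We show that this test is valid for every operator system, and that for C*-algebras an order isomorphism is enough. Both questions were left open by Kavruk. We also find all polytopes that give such a test: the only exceptions are the joins of points and quadrilaterals. The square is a test for non-commutative Choquet simplices. More generally, the commuting and maximal tensor products of two operator systems agree only if one of the two is a C*-system.
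\end{abstract}

\maketitle

Namioka and Phelps \cite{NP} showed that the nuclearity of a function system can be decided by tensoring it with a single object, the space of affine functions on the square. In \cite{K15} Kavruk studied the same problem for C*-algebras, using the operator systems
$$
\cl W_{n,k}=\Big\{(a_{ij})\in\ell^\infty_{nk}:\ \sum_{j=1}^k a_{1j}=\dots=\sum_{j=1}^k a_{nj}\Big\},\qquad n,k\ge 2 .
$$
Below, an equality of tensor products means that the identity is a complete order isomorphism, unless we say otherwise. An operator system $\cl S$ is \textit{nuclear} if $\cl S\omin\cl T=\cl S\omax\cl T$ for all operator systems $\cl T$, and \textit{C*-nuclear} if this holds for all unital C*-algebras $\cl T$.

\begin{theorem}[Kavruk, \cite{K15}]\label{thm-K}
If $(n,k)\neq(2,2)$, then a unital C*-algebra $\cl A$ is nuclear exactly when $\cl A\omin\cl W_{n,k}=\cl A\omax\cl W_{n,k}$. The system $\cl W_{2,2}$ of the square is C*-nuclear.
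\end{theorem}

An operator system is a \textit{C*-system} \cite{KW} if its bidual is unitally completely order isomorphic to a C*-algebra. Kennedy and Shamovich \cite{KS} proved that this happens precisely when its non-commutative state space is a non-commutative Choquet simplex. In \cite{K18} Kavruk extended his test to C*-systems and recorded the case of general operator systems as open. For these he obtained a criterion that uses all subsystems of all matrix algebras.

The smallest test in Theorem \ref{thm-K} has dimension four. Building on Scherer's solution of the Smith--Ward problem \cite{Sch}, Harris \cite{Ha} recently found a three dimensional test for C*-algebras. It is not exact, so it lies in no matrix algebra. In a related direction, Dor-On and Russell \cite{DR} classified the C*-nuclear graph operator systems.

For a polytope $K$ let $A(K)\subset C(K)$ be the operator system of affine functions. These are exactly the operator subsystems of the algebras $\ell^\infty_m$. A \textit{join} of polytopes is the convex hull of copies of them placed in independent affine subspaces. We call a polytope \textit{tame} if it is a join of points and quadrilaterals. Our main result describes the outcome of every polyhedral test on every operator system.

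\begin{theorem}\label{thm-main}
Let $K$ be a polytope and $\cl S$ an operator system. The equality
$$
\cl S\omin A(K)=\cl S\omax A(K)
$$
\begin{enumerate}
\item always holds, if $K$ is a simplex;
\item holds exactly when $\cl S$ is a C*-system, if $K$ is tame but not a simplex;
\item holds exactly when $\cl S$ is nuclear, if $K$ is not tame.
\end{enumerate}
The system $\cl W_{2,2}$ falls under {\rm(2)}. All other $\cl W_{n,k}$, and all polygons with at least five sides, fall under {\rm(3)}.
\end{theorem}

Thus the square keeps its classical role: it is a test for simplices, now in the sense of \cite{KS}.

Question 2.2 of \cite{K15} asks whether a C*-algebra must be nuclear if its two tensor products with every $\cl W_{n,k}$ are merely order isomorphic. The answer is yes, and one test space suffices.

\begin{theorem}\label{thm-order}
Let $K$ be a polytope that is not tame and let $\cl S$ be a C*-system, for instance a unital C*-algebra. If $\cl S\omin A(K)$ and $\cl S\omax A(K)$ have the same positive cone, then $\cl S$ is nuclear.
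\end{theorem}

The passage from C*-systems to arbitrary operator systems rests on a general fact about the commuting tensor product $\oc$.

\begin{theorem}\label{thm-cmax}
For operator systems $\cl S$ and $\cl T$ we have $\cl S\oc\cl T=\cl S\omax\cl T$ if and only if at least one of them is a C*-system. In particular, if both are finite dimensional, then $\cl S\omin\cl T=\cl S\omax\cl T$ if and only if one of them is unitally completely order isomorphic to a C*-algebra.
\end{theorem}

The ``if'' part is due to Kavruk \cite{K18}. The ``only if'' part is an operator system counterpart of Barker's conjecture on cones, proved by Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP}. Our proof does not use their theorem.

The pentagon gives a three dimensional test inside $\ell^\infty_5$. The dimension is optimal, since the only smaller operator systems are $\bb C$ and $\bb C^2$. Our method also gives such a test inside $M_3$.

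\begin{theorem}\label{thm-jordan}
Let $J=e_{12}+e_{23}\in M_3$. Theorems \ref{thm-main}{\rm(3)} and \ref{thm-order} remain true with $\spn\{1,J,J^*\}$ in place of $A(K)$.
\end{theorem}

Section 1 lists the known results that we use, and Section 2 contains the proofs. Section 3 draws consequences for Kavruk's partition of unity property and for the lifting property. A combinatorial description of tame polytopes is proved in the appendix.

\section{Preliminaries}

We write cp for completely positive and ucp for unital completely positive. General references are \cite{Pa} for operator systems and \cite{Zi} for polytopes.

\subsection{Tensor products and duality}
We use the following facts from \cite{KPTT1,KPTT2,K14}. A matrix over $\cl S\oc\cl T$ is positive when it has positive image under $\phi\cdot\psi:s\otimes t\mapsto\phi(s)\psi(t)$ for all cp maps $\phi,\psi$ into $B(H)$ with commuting ranges. The product c lies between min and max, and $\cl S$ is C*-nuclear if and only if $\cl S\omin\cl T=\cl S\oc\cl T$ for all $\cl T$. The products min and max are symmetric, associative and functorial for cp maps, and both give $M_n\otimes\cl S=M_n(\cl S)$. The product min is injective. For C*-algebras, nuclearity as an operator system is the usual nuclearity.

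The dual $\cl S^*$ is matrix ordered by $M_n(\cl S^*)^+={\rm CP}(\cl S,M_n)$. Positive functionals on $\cl S\omax\cl T$ correspond to cp maps $\cl T\to\cl S^*$. If $\dim\cl W<\infty$, then $\cl W^*$ is an operator system with any faithful state as its unit, $\cl W^{**}=\cl W$, and
\begin{equation}\label{eq-min}
(\cl W^*\omin\cl T)^+={\rm CP}(\cl W,\cl T).
\end{equation}
A positive map into a subsystem of a commutative C*-algebra is cp.

\subsection{C*-systems}\label{sub-cs}
By \cite[Theorem 2.3]{K18}, a C*-system $\cl S$ satisfies $\cl S\oc\cl T=\cl S\omax\cl T$ for all $\cl T$. Its bidual $M$ is a von Neumann algebra with predual $\cl S^*$. Let $f$ be a state of $\cl S$, and let $(\pi,H,\xi)$ be the GNS representation of $M$ for $f$. The map $a\mapsto\langle\pi(\cdot)a\xi,\xi\rangle$ is a complete order isomorphism of $\pi(M)'$ onto the span of $\{g:0\le g\le f\}$ \cite{EL}. Hence the formula
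\begin{equation}\label{eq-RN}
F(s\otimes t)=\langle\pi(s)\theta(t)\xi,\xi\rangle
\end{equation}
is a bijection between cp maps $\theta:\cl T\to\pi(M)'$ and positive functionals $F$ on $\cl S\omax\cl T$ for which $F(\cdot\otimes1)$ is dominated by a multiple of $f$.

\subsection{Dilations}\label{sub-dil}
Let $\cl S$ generate a C*-algebra $\cl A$. A representation $\sigma$ of $\cl A$ has the \textit{unique extension property} if it is the only ucp extension of $\sigma|_{\cl S}$. Every ucp map $\cl S\to B(H)$ is a compression of such a representation \cite{DM}, and the property passes to direct sums \cite{Ar}.

\subsection{Von Neumann algebras}\label{sub-vn}
For the following see \cite{Co,EL,BO,Ta}. Type I algebras are injective, and so is an algebra generated by a directed family of injective subalgebras. If $N\subset B(H)$ is injective, then multiplication $N'\otimes N\to B(H)$ is min-continuous. A subalgebra invariant under the modular group of a faithful normal state is the range of a conditional expectation. A countably generated $\sigma$-finite algebra has separable predual.

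Call $N$ \textit{$2$-generated} if it is generated by two self-adjoint elements. An algebra with separable predual is $2$-generated if it is properly infinite \cite{Wo}, and also if it is finite and injective. Indeed, in the second case Connes' theorem makes it a countable direct sum of algebras $Z\bar\otimes F$, with $Z$ abelian and $F$ a matrix algebra or the hyperfinite II$_1$ factor. Each $F$ is $2$-generated \cite{SS}. So the sum is generated by two abelian subalgebras, each of which has one self-adjoint generator.

\section{Main Results}

\subsection{The commuting and the maximal tensor product}
Index the entries of $M_2$ by $0,1$ and put
$$
\cl P=\{(x,y)\in M_2\oplus M_2:\ x_{00}=y_{00}\}.
$$
This is the dual of the system of tridiagonal $3\times3$ matrices studied in \cite{KPTT1}. It is spanned by $p_0=(e_{00},e_{00})$, $p_1=(e_{11},0)$, $p_2=(0,e_{11})$, $v_1=(e_{01},0)$, $v_2=(0,e_{01})$ and $v_1^*,v_2^*$. We show that c and max differ on $\cl P\otimes\cl P$. We then show that $\cl P$ is an approximate retract of matrices over any operator system that is not a C*-system.

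\begin{lemma}\label{lem-P}
There is $u\in(\cl P\oc\cl P)^+$ that is not positive in $\cl P\omax\cl P$.
\end{lemma}

\begin{proof}
Let $\epsilon_{11}=\epsilon_{12}=\epsilon_{21}=1$, $\epsilon_{22}=-1$ and
$$
u=\sum_{i=1}^2(p_i\otimes p_0+p_0\otimes p_i)+\sum_{i,j=1}^2\epsilon_{ij}(v_i\otimes v_j^*+v_i^*\otimes v_j).
$$
In each of the four summands of $(M_2\oplus M_2)\otimes(M_2\oplus M_2)$ this is a positive matrix of rank one. Let $\kappa:M_3\to\cl P$ be the ucp map sending a matrix indexed by $0,1,2$ to its principal submatrices on $\{0,1\}$ and $\{0,2\}$.

Let $\phi:\cl P\to B(H)$ be cp, and put $c_i=\phi(p_i)$, $b_i=\phi(v_i)$. The Choi matrix of $\phi\circ\kappa$ is positive and its $(1,2)$ entry is zero. Taking a Schur complement gives
$$
c_0\ge b_1(c_1+\delta)^{-1}b_1^*+b_2(c_2+\delta)^{-1}b_2^*\qquad(\delta>0).
$$
Let $a_1$ be the increasing limit of the first summand as $\delta\downarrow0$, and let $a_2=c_0-a_1$. The matrices $\left[\begin{smallmatrix}a_i&b_i\\ b_i^*&c_i\end{smallmatrix}\right]$ are positive. They are the Choi matrices of a cp extension $M_2\oplus M_2\to\phi(\cl P)''$ of $\phi$. So cp maps on $\cl P$ with commuting ranges extend to cp maps on $M_2\oplus M_2$ with commuting ranges. Hence $u\in(\cl P\oc\cl P)^+$.

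Every positive element of $M_n(\cl P)$ lifts to a positive element of $M_n(M_3)$. Indeed, for positive block matrices $\left[\begin{smallmatrix}a&b_i\\ b_i^*&c_i\end{smallmatrix}\right]$, $i=1,2$, fill the missing entry with $b_1^*a^{-1}b_2$, the inverse being taken on the range of $a$. Suppose that $u$ is max-positive. By the definition of the maximal cone, for each $\delta>0$ we then have $u+\delta1=(\kappa\otimes\kappa)(X)$ with $X\in(M_3\otimes M_3)^+$. Write $X$ as a Gram matrix, and let $\xi_i,\eta_j$ be the vectors with indices $(i,0)$ and $(0,j)$, for $i,j=1,2$. Their squared norms are $1+\delta$, and $\langle\xi_i,\eta_j\rangle=\epsilon_{ij}$. Tsirelson's estimate
$$
4=\langle\xi_1,\eta_1+\eta_2\rangle+\langle\xi_2,\eta_1-\eta_2\rangle\le2\sqrt2\,(1+\delta)
$$
is a contradiction for small $\delta$.
\end{proof}

The next lemma is a form of the description of maximal measures by envelopes; compare \cite{DK}.

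\begin{lemma}\label{lem-env}
Let $\cl S$ generate $\cl A$ and let $\sigma:\cl A\to B(H)$ have the unique extension property. Let $a\in\cl A_{sa}$, $0\ne\zeta\in H$ and $\epsilon>0$. There are $l\ge1$, $C\in M_l(\cl S)_{sa}$ and $\eta\in H^l$ with first coordinate $\zeta$ such that
$$
C\ge e_{11}\otimes a,\qquad\langle\sigma^{(l)}(C)\eta,\eta\rangle<\langle\sigma(a)\zeta,\zeta\rangle+\epsilon .
$$
\end{lemma}

\begin{proof}
We may assume $\|\zeta\|=1$. For a finite dimensional subspace $E\ni\zeta$ choose an orthonormal basis $\eta=(\eta_1,\dots,\eta_l)$ with $\eta_1=\zeta$. On $M_l(\cl A)_{sa}$ consider the sublinear functional
$$
\rho_E(X)=\inf\{\langle\sigma^{(l)}(C)\eta,\eta\rangle:\ C\in M_l(\cl S)_{sa},\ C\ge X\}.
$$
By Hahn--Banach there is a linear $g\le\rho_E$ with equality at $e_{11}\otimes a$. It is positive, because $\rho_E(X)\le0$ for $X\le0$. It agrees with $\langle\sigma^{(l)}(\cdot)\eta,\eta\rangle$ on $M_l(\cl S)_{sa}$, because $\rho_E$ does. Complexify $g$. By \cite[Theorem 6.1]{Pa}, the formula $\langle\mu_E(b)\eta_j,\eta_i\rangle=g(e_{ij}\otimes b)$ defines a cp map $\mu_E:\cl A\to B(E)\subset B(H)$. On $\cl S$ it is the compression of $\sigma$ to $E$.

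As $E$ increases, every point-weak* cluster point of $(\mu_E)$ is a ucp extension of $\sigma|_{\cl S}$, and so equals $\sigma$. Thus $\rho_E(e_{11}\otimes a)=\langle\mu_E(a)\zeta,\zeta\rangle$ tends to $\langle\sigma(a)\zeta,\zeta\rangle$.
\end{proof}

\begin{proposition}\label{prop-retract}
If $\cl S$ is not a C*-system, then $\id_{\cl P}$ is a limit of maps $\beta\circ\alpha$, where $\alpha:\cl P\to M_l(\cl S)$ and $\beta:M_l(\cl S)\to\cl P$ are cp and $l$ varies.
\end{proposition}

\begin{proof}
Let $\cl S$ generate $\cl A$. By \S\ref{sub-dil} there is a representation $\sigma:\cl A\to B(H)$ of infinite multiplicity, with the unique extension property, such that every cp map $\cl S\to M_n$ has the form $V^*\sigma(\cdot)V$. Put $M=\sigma(\cl A)''$. The restriction map $M_*\to\cl S^*$ carries $M_n(M_*)^+$ onto $M_n(\cl S^*)^+$ for every $n$. If it were injective, its adjoint would be a unital complete order isomorphism $\cl S^{**}\to M$. So some nonzero hermitian normal functional on $M$ vanishes on $\sigma(\cl S)$. (This is the non-uniqueness of maximal representing maps from \cite{KS}.) Its Jordan decomposition gives two normal states with orthogonal supports that agree on $\sigma(\cl S)$. They are given by unit vectors $\xi_1,\xi_2\in H$.

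Fix $\epsilon>0$. Apply Kaplansky's theorem to the support of the first state. We get positive invertible $f_1,f_2\in\cl A$ with
$$
f_1+f_2=1,\qquad t_i:=\langle\sigma(f_i)\xi_i,\xi_i\rangle>1-\epsilon .
$$
Lemma \ref{lem-env}, with $a=f_i^{-1}$ and $\zeta=\sigma(f_i)\xi_i$, gives $C_i\in M_{l_i}(\cl S)$ and $\eta^i\in H^{l_i}$ with first coordinate $\sigma(f_i)\xi_i$ such that
$$
C_i\ge e_{11}\otimes f_i^{-1},\qquad t_i\le c_i:=\langle\sigma^{(l_i)}(C_i)\eta^i,\eta^i\rangle<t_i+\epsilon .
$$
Let $r_i$ be the row $(1,0,\dots,0)$ of length $l_i$. Then $G_i=\left[\begin{smallmatrix}f_i&r_i\\ r_i^*&C_i\end{smallmatrix}\right]\ge0$. With $l=1+l_1+l_2$, define $\alpha:M_2\oplus M_2\to M_l(\cl A)$ by
$$
\alpha(x,y)=\begin{bmatrix}x_{00}f_1+y_{00}f_2&x_{01}r_1&y_{01}r_2\\ x_{10}r_1^*&x_{11}C_1&0\\ y_{10}r_2^*&0&y_{11}C_2\end{bmatrix}.
$$
This is a compression of $x\otimes G_1$ plus a compression of $y\otimes G_2$, so $\alpha$ is cp. Since $f_1+f_2=1$, it maps $\cl P$ into $M_l(\cl S)$.

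Let $R_1:\bb C^2\to H^l$ have columns $(\xi_1,0,0)$ and $(0,\eta^1,0)$, and let $R_2$ have columns $(\xi_2,0,0)$ and $(0,0,\eta^2)$. The cp map
$$
\beta(X)=\big(R_1^*\sigma^{(l)}(X)R_1,\ R_2^*\sigma^{(l)}(X)R_2\big)
$$
sends $M_l(\cl S)$ into $\cl P$, because the two states agree on $\sigma(\cl S)$. Finally $\beta\circ\alpha$ fixes $p_0$ and, for $i=1,2$, multiplies $v_i$ by $t_i$ and $p_i$ by $c_i$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cmax}]
One direction is in \S\ref{sub-cs}. Suppose that $\cl S\oc\cl T=\cl S\omax\cl T$ and that neither factor is a C*-system. Take $u$ from Lemma \ref{lem-P}. Take $\alpha,\beta,l$ for $\cl S$ and $\alpha',\beta',l'$ for $\cl T$ from Proposition \ref{prop-retract}.

If $\phi:\cl S\to B(H)$ and $\psi:\cl T\to B(H)$ are cp with commuting ranges, then so are $\phi^{(l)}\circ\alpha$ and $\psi^{(l')}\circ\alpha'$, viewed as maps into $M_l\otimes M_{l'}\otimes B(H)$. Hence $(\alpha\otimes\alpha')(u)$ is positive in
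$$
M_{ll'}(\cl S\oc\cl T)=M_{ll'}(\cl S\omax\cl T)=M_l(\cl S)\omax M_{l'}(\cl T).
$$
So $(\beta\alpha\otimes\beta'\alpha')(u)$ is positive in $\cl P\omax\cl P$. The positive cone is closed, so it contains $u$, a contradiction.

The last assertion follows because a finite dimensional C*-system is a finite dimensional C*-algebra, and these are nuclear.
\end{proof}

\subsection{A criterion for detecting nuclearity}
Call a finite dimensional operator system $\cl W$ a \textit{strong test} if every C*-system $\cl S$ with $(\cl S\omin\cl W)^+=(\cl S\omax\cl W)^+$ is nuclear.

\begin{lemma}\label{lem-test}
Let $\cl W$ be a strong test.
\begin{enumerate}
\item Every operator system $\cl S$ with $\cl S\omin\cl W=\cl S\omax\cl W$ is nuclear.
\item If $\id_{\cl W}$ factors by cp maps through a finite dimensional operator system $\cl W'$, then $\cl W'$ is a strong test.
\end{enumerate}
\end{lemma}

\begin{proof}
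Non-nuclear C*-algebras exist, so $\cl W$ is not nuclear. Being finite dimensional, it is not a C*-system. In (1), Theorem \ref{thm-cmax} therefore shows that $\cl S$ is a C*-system, and the definition applies. Part (2) follows from functoriality.
\end{proof}

From now on $\cl W$ is an operator subsystem of a finite dimensional C*-algebra $\cl B$. Fix a faithful state $\tau$ on $\cl B$ and a self-adjoint basis $w_1,\dots,w_d$ of $\cl W\cap\ker\tau$. For $y\in B(H)^d$ put
$$
\Lambda(y)=\sum_j w_j\otimes y_j,\qquad L(y)=1+\Lambda(y).
$$
Operations on tuples are performed coordinatewise. Let $q_y\in\cl B\otimes B(H)$ be the projection onto $\ker L(y)$. A self-adjoint tuple $y$ is \textit{rigid} if $L(y)\ge0$ and the map $\delta\mapsto q_y\Lambda(\delta)$ is injective on $B(H)^d$. For matrices this is the kernel condition describing the Arveson boundary of a free spectrahedron \cite{EHKM}.

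We call $\cl W$ \textit{wild} if there is $h\geq 1$ such that, for every $2$-generated von Neumann algebra $N\subset B(H)$, the algebra $M_h(N)$ is generated by a rigid tuple on $\bb C^h\otimes H$. The idea of coding generators rigidly in a few matrices also underlies \cite{Sch,Ha}. There the operator system is built from the algebra, whereas here it is given in advance.

A von Neumann algebra $N$ has the \textit{extension property} if every cp map $\cl W\to N$ extends to a cp map $\cl B\to N$. This passes to direct summands and to ranges of conditional expectations. It is not assumed for $M_n(N)$.

\begin{lemma}\label{lem-inj}
Let $N\subset B(H)$ have the extension property and a cyclic vector $\xi$. If $N'$ is generated by a rigid tuple $y$, then $N$ is injective.
\end{lemma}

\begin{proof}
Give $\cl T=\cl W^*$ the unit $\tau$. Define a unital $N$-bimodule map
$$
\Phi:\cl T\omin N\to B(H),\qquad\Phi(t\otimes a)=(t\otimes\id)(L(y))\,a .
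$$
By \eqref{eq-min} a positive $U\in\cl T\omin N$ is a cp map $\cl W\to N$. Let $\phi:\cl B\to N$ be a cp extension of it. The map $\phi\cdot\id$ is positive on $\cl B\otimes N'$, so $\Phi(U)=(\phi\cdot\id)(L(y))\ge0$.

The cyclic vector now gives complete positivity, as in \cite{Sm}. If $[U_{ij}]\ge0$ and $a_i\in N$, then
$$
\sum_{i,j}\langle\Phi(U_{ij})a_j\xi,a_i\xi\rangle=\Big\langle\Phi\Big(\sum_{i,j}a_i^*U_{ij}a_j\Big)\xi,\xi\Big\rangle\ge0 .
$$
By Arveson's theorem $\Phi$ extends to a ucp map on $\cl T\omin B(H)$, still denoted by $\Phi$. Then $P(X)=\Phi(\tau\otimes X)$ is a ucp map on $B(H)$ that fixes $N$. It remains to show that $P(X)\in N$ when $0\le X\le1$.

By \eqref{eq-min} the cp map $t\mapsto\Phi(t\otimes X)$ is a positive element $Y$ of $\cl W\omin B(H)$. It has the form $Y=1\otimes P(X)+\Lambda(\delta)$ with $\delta$ self-adjoint. The element belonging to $1-X$ is $L(y)-Y$. Thus $0\le Y\le L(y)$, and so $q_yY=0$. It follows that
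$$
q_y\Lambda\big(\delta-yP(X)\big)=q_yY-q_yL(y)(1\otimes P(X))=0 .
$$
By rigidity $y_jP(X)=\delta_j$, which is self-adjoint. So $P(X)$ commutes with each $y_j$ and lies in $N''=N$.
\end{proof}

\begin{proposition}\label{prop-inj}
If $\cl W$ is wild, then every $\sigma$-finite von Neumann algebra $N$ with the extension property is injective.
\end{proposition}

\begin{proof}
Let $h$ be as in the definition of wildness. We first observe:
\begin{itemize}
\item[$(*)$] if $N_0$ is $\sigma$-finite and $2$-generated, and $M_h(N_0)$ has the extension property, then $N_0$ is injective.
\end{itemize}
Indeed, in the GNS representation of a faithful normal state, the commutant of $M_h(N_0)$ is isomorphic to $M_h(N_0^{\rm op})$. So it is spatially the algebra of $h\times h$ matrices over a $2$-generated algebra, and Lemma \ref{lem-inj} applies.

We may assume that $N$ is properly infinite or of type II$_1$.

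Let $N$ be properly infinite. Then $M_h(N)\cong N$ has the extension property. Fix a faithful normal state and two isometries in $N$ with orthogonal ranges. For a finite set $F\subset N$ containing these isometries, let $N_F$ be generated by the modular orbit of $F$. Rational times suffice, so $N_F$ has separable predual. It is properly infinite, hence $2$-generated, and $M_h(N_F)$ is the range of a conditional expectation on $M_h(N)$. By $(*)$ each $N_F$ is injective. Therefore $N$ is injective.

Let $N$ be of type II$_1$, and write $N=M_h(M_3(N_1))$. Suppose that $N$ is not injective. Then $N_1$ has a finitely generated subalgebra that is not injective. Choose such a subalgebra $R$ with the least possible number $g$ of self-adjoint generators. The first $g-1$ of them generate a finite injective algebra with separable predual, which is $2$-generated by \S\ref{sub-vn}. So $R$ is generated by three elements $0\le a_1,a_2,a_3\le1$. Then $M_3(R)$ is generated by
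$$
\diag(a_1,\,a_2+2,\,a_3+4)\quad\text{and}\quad e_{12}+e_{21}+e_{23}+e_{32}.
$$
There is a trace preserving expectation of $N$ onto $M_h(M_3(R))$. By $(*)$ the algebra $M_3(R)$ is injective, a contradiction.
\end{proof}

\begin{proposition}\label{prop-wild}
A wild operator system is a strong test.
\end{proposition}

\begin{proof}
Let $\cl S$ be a C*-system with $(\cl S\omin\cl W)^+=(\cl S\omax\cl W)^+$, and let $f$ be a state of $\cl S$. With the notation of \S\ref{sub-cs}, the algebra $N=\pi(M)'$ has a separating vector, so it is $\sigma$-finite.

As in \cite{K15}, the hypothesis becomes an extension property of this commutant. A cp map $\phi:\cl W\to N$ defines by \eqref{eq-RN} a positive functional on $\cl S\omax\cl W$, hence on $\cl S\omin\cl W$. Extend it to a positive functional on $\cl S\omin\cl B=\cl S\omax\cl B$. Its restriction to $\cl S\otimes1$ is unchanged, so \eqref{eq-RN} gives a cp map $\cl B\to N$ extending $\phi$. By Proposition \ref{prop-inj}, $N$ is injective.

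Now let $F$ be a state of $\cl S\omax\cl T$, for any $\cl T$, and take $f=F(\cdot\otimes1)$. Then $F$ has the form \eqref{eq-RN}. Multiplication is min-continuous on $\pi(M)\otimes N$, so $F$ is positive on $\cl S\omin\cl T$. States determine positivity, so the two products have the same positive cone. Replacing $\cl T$ by $M_n(\cl T)$ shows that $\cl S$ is nuclear.
\end{proof}

\subsection{Construction of rigid tuples}
A self-adjoint $x\in M_h^d$ is \textit{balanced} if $L(x)\ge0$ and, with $q=q_x$, the map $\delta\mapsto q\Lambda(\delta)$ is a bijection of $M_h^d$ onto $q(\cl B\otimes M_h)$. For such an $x$ let $D\subset M_h$ be its commutant, and put
$$
Z=\{\delta\in M_h^d:\ q\Lambda(\delta)q=0\},\qquad O=\{[X,x]:\ X\in M_h\}.
$$
Since $\Lambda([X,x])=[1\otimes X,L(x)]$, we have $O\subset Z$. Both spaces are self-adjoint $D$-bimodules. So are their Hilbert--Schmidt orthogonal complements and $Z_0=Z\cap O^\perp$.

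\begin{lemma}\label{lem-deform}
Let $x$ be balanced, let $N\subset B(H)$ be a von Neumann algebra, and let $z\in Z_0\otimes N$ be self-adjoint. There is a rigid $y\in M_h(N)^d$ such that every operator commuting with $y$ belongs to $D\otimes B(H)$ and commutes with $z$.
\end{lemma}

\begin{proof}
Write $x,q$ for $x\otimes1,q\otimes1$, and let $p=1-q$. We use twice that an injective linear map between finite dimensional spaces of matrices is still bounded below after tensoring with $\id_{B(H)}$.

For self-adjoint $y\in M_h(N)^d$ near $x$, the operator $pL(y)p$ is positive and invertible on the range of $p$. Put
$$
k(y)=q-(pL(y)p)^{-1}pL(y)q,\qquad s(y)=qL(y)k(y).
$$
Thus $s(y)$ is the Schur complement of $pL(y)p$. It is smooth in $y$, it vanishes at $x$, and its derivative there is $\delta\mapsto q\Lambda(\delta)q$. Since $x$ is balanced, this derivative maps $(Z^\perp\otimes N)_{sa}$ isomorphically onto the self-adjoint part of $q(\cl B\otimes M_h\otimes N)q$. For small $t>0$ the implicit function theorem gives
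$$
y=x+tz+r(t),\qquad r(t)\in(Z^\perp\otimes N)_{sa},\qquad s(y)=0,
$$
with $r(t)\to0$ as $t\to0$. Then $L(y)\ge0$ and $L(y)k(y)=0$. So $q_y\Lambda(\delta)=0$ implies $k(y)^*\Lambda(\delta)=0$. As $k(y)\to q$ in norm and $\delta\mapsto q\Lambda(\delta)$ is bounded below, $y$ is rigid for small $t$.

Let $X$ commute with $y$. Write $X=X_0+X_1$ with $X_0\in D\otimes B(H)$ and $X_1\in D^\perp\otimes B(H)$. Then
$$
[X_1,x]+[X_1,y-x]+[X_0,y-x]=0 .
$$
The first term lies in $O\otimes B(H)$. The last lies in $O^\perp\otimes B(H)$, since $y-x$ does. Projecting onto $O\otimes B(H)$ gives $\|[X_1,x]\|\le c\|X_1\|\,\|y-x\|$, with $c$ independent of $X$ and $t$. The map $X_1\mapsto[X_1,x]$ is bounded below on $D^\perp\otimes B(H)$, so $X_1=0$ once $t$ is small. Projecting onto $Z_0\otimes B(H)$ now gives $t[X_0,z]=0$.
\end{proof}

\begin{corollary}\label{cor-count}
Suppose that $x\in M_h^d$ is balanced, that $D=\bb C1$, and that
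$$
dh^2-\dim q(\cl B\otimes M_h)q>h^2 .
$$
Then $\cl W$ is wild.
\end{corollary}

\begin{proof}
The left side is $\dim Z$, and $\dim O=h^2-1$. So $Z_0$ contains linearly independent self-adjoint elements $z_1,z_2$. Given self-adjoint generators $a_1,a_2$ of $N$, apply Lemma \ref{lem-deform} to $z=z_1\otimes a_1+z_2\otimes a_2$. The commutant of $y$ is $1\otimes N'$, so $y$ generates $M_h(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jordan}]
Pass to the orthonormal basis $e_2$, $(e_1+e_3)/\sqrt2$, $i(e_1-e_3)/\sqrt2$, and relabel it $e_0,e_1,e_2$. The system is then spanned by $1$, $w_1=e_{01}+e_{10}$ and $w_2=e_{02}+e_{20}$. Here $L(x)\ge0$ means $x_1^2+x_2^2\le1$; this is the ``wild disk'' of \cite{EHKM}. Take
$$
x_1=\frac13\begin{bmatrix}0&1&0\\1&2&0\\0&0&-2\end{bmatrix},\qquad
x_2=\frac13\begin{bmatrix}0&0&1\\0&0&-2\\1&-2&0\end{bmatrix}.
$$
Then $x_1^2+x_2^2=\diag(2/9,1,1)$ and $x_je_0=e_j/3$, so $D=\bb C1$. The kernel of $L(x)$ consists of the vectors $(\xi,-x_1\xi,-x_2\xi)$ with $\xi\in\spn\{e_1,e_2\}$.

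Suppose that $q\Lambda(\delta)=0$, and put $\gamma=\delta^*$. For these $\xi$ we get $\gamma_1\xi=\gamma_2\xi=0$ and $\gamma_1x_1\xi+\gamma_2x_2\xi=0$. Taking $\xi=e_j$ gives $\gamma_je_0=0$, so $\delta=0$. Both $M_3^2$ and $qM_9$ have dimension $18$, so $x$ is balanced. Since $18-4>9$, the system is wild by Corollary \ref{cor-count}. Apply Proposition \ref{prop-wild} and Lemma \ref{lem-test}(1).
\end{proof}

\subsection{Polytopes}
It is convenient to describe $A(K)$ by a base of its positive cone. Let $Q\subset\bb R^d$ be a polytope with $0$ in its interior. Write its facet inequalities as $\ell_i=1+\lambda_i\ge0$, $1\le i\le m$, with $\lambda_i$ linear. Let $\cl W(Q)\subset\ell^\infty_m$ be spanned by $1$ and the vectors $w_j=(\lambda_i(e_j))_i$. Some strictly positive combination of the $\lambda_i$ vanishes, which provides $\tau$. We have $L(x)=(\ell_i(x))_i$, and $\cl W(Q)^+$ is the cone over $Q$.

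If $K$ is the polar of $Q$, then $A(K)=\cl W(Q)$. A polytope is tame exactly when its cone is a direct sum of half-lines and cones over quadrilaterals. Hence $K$ is tame if and only if $Q$ is.

\begin{lemma}\label{lem-base}
The system $\cl W(Q)$ is wild in each of the following cases:
\begin{enumerate}
\item $Q$ is simple and has distinct vertices $u_0,u_1,u_2$ with $u_0$ adjacent to neither $u_1$ nor $u_2$;
\item $d\ge3$ and $Q$ has two vertices $u,u'$ that lie on no common facet.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard elements of $M_h^d$ as $h\times h$ matrices with entries in $\bb C^d$.

(1) Let $x=\diag(u_0,u_1,u_2)$, and let $I_k$ index the facets through $u_k$. The element $q\Lambda(\delta)$ lists the numbers $\lambda_i(\delta_{kl})$ with $i\in I_k$. Each $\{\lambda_i\}_{i\in I_k}$ is a basis, so $x$ is balanced. The algebra $D$ is the diagonal, and
$$
Z=\{\delta:\lambda_i(\delta_{kl})=0\text{ for }i\in I_k\cap I_l\},\qquad O=\{\delta:\delta_{kl}\in\bb C(u_k-u_l)\}.
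$$
For $k=1,2$ we have $|I_0\cap I_k|\le d-2$. So there is a nonzero $b_k\in\bb R^d$, orthogonal to $u_0-u_k$, with $\lambda_i(b_k)=0$ for $i\in I_0\cap I_k$.

Choose positive invertible generators $a_1,a_2$ of $N$, and apply Lemma \ref{lem-deform} to $z=\sum_{k=1}^2b_k(e_{0k}+e_{k0})\otimes a_k$. An operator commuting with $y$ has the form $\diag(X_0,X_1,X_2)$ with $X_0a_k=a_kX_k$ and $X_ka_k=a_kX_0$. Then $X_0$ commutes with $a_k^2$, hence with $a_k$, and so $X_k=X_0\in N'$. Thus $y$ generates $M_3(N)$.

(2) Let the disjoint sets $I$ and $I'$ index the facets through $u$ and $u'$. For $b\in\bb R^d$ consider the polyhedra
$$
\{v:\ \lambda_i(v)\ell_i(u')\ge\lambda_i(b)^2,\ i\in I\},\qquad
\{v':\ \lambda_i(v')\ell_i(u)\ge\lambda_i(b)^2,\ i\in I'\}.
$$
They contain large multiples of $-u$ and $-u'$ respectively, and they contain no lines. So they have vertices $v$ and $v'$.

We claim that for generic $b$ the constraints active at $v$ have linearly independent $\lambda_i$. Let $\sum_{i\in C}c_i\lambda_i=0$ be a dependence with minimal support $C\subset I$. The $\lambda_i$, $i\in I$, are distinct and equal $-1$ at $u$, so $|C|\ge3$. If all constraints in $C$ are active at $v$, then
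$$
\sum_{i\in C}c_i\lambda_i(b)^2/\ell_i(u')=0 .
$$
This quadratic form in $b$ is not identically zero: take all but one of the $\lambda_i$ as coordinates, and the square of the last one contributes a mixed term. There are finitely many sets $C$, so the claim follows. The same holds at $v'$. Fix a generic $b$ that is not parallel to $u-u'$. The active sets $I_0\subset I$ and $I_0'\subset I'$ then index two bases of $(\bb R^d)^*$.

For small $\epsilon>0$ we look for $x$ of the form
$$
x=\begin{bmatrix}u+\epsilon^2v_\epsilon&\epsilon b\\ \epsilon b&u'+\epsilon^2v'_\epsilon\end{bmatrix}.
$$
For $i\in I$ we have
$$
\epsilon^{-2}\det\ell_i(x)=\lambda_i(v_\epsilon)\big(\ell_i(u')+\epsilon^2\lambda_i(v_\epsilon')\big)-\lambda_i(b)^2,
$$
and symmetrically for $i\in I'$. The implicit function theorem gives $(v_\epsilon,v'_\epsilon)\to(v,v')$ for which the $2d$ determinants indexed by $I_0\cup I_0'$ vanish. For small $\epsilon$ all other determinants are positive, and every $\ell_i(x)$ has a positive diagonal entry. Thus $L(x)\ge0$.

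The components of $q$ have rank one on $I_0\cup I_0'$ and vanish elsewhere. As $\epsilon\to0$ they tend to $e_{00}$ on $I_0$ and to $e_{11}$ on $I_0'$. The limit of the maps $\delta\mapsto q\Lambda(\delta)$ is therefore injective, and so are these maps for small $\epsilon$. Both $M_2^d$ and $q(\ell^\infty_m\otimes M_2)$ have dimension $4d$, so $x$ is balanced. The vector $b$ and the difference of the diagonal entries of $x$ are linearly independent, so $D=\bb C1$. Since $4d-2d>4$, Corollary \ref{cor-count} applies.
\end{proof}

The next reduction is the projection of a Schlegel diagram. Retracts of this kind were used for tensor products of cones in \cite{ALP}.

\begin{lemma}\label{lem-face}
Let $Q'$ be a facet or a vertex figure of $Q$. If $\cl W(Q')$ is a strong test, then so is $\cl W(Q)$.
\end{lemma}

\begin{proof}
Let $g_0,g_1,\dots$ be the facet functionals of the cone $C$ over $Q$, and let $F=C\cap\ker g_0$. Choose $z$ in the relative interior of $F$ and $a$ with $g_0(a)=1$. For large $t$ we have $g_i(tz-a)\ge0$ for all $i\ge1$. Then $v\mapsto v+g_0(v)(tz-a)$ is a linear projection carrying $C$ onto $F$. So the cone over a facet is a retract of $C$. Applying this to the dual cone and taking adjoints gives the same for a vertex figure. Positive maps between these operator systems are cp, so Lemma \ref{lem-test}(2) applies.
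\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-order}]
We show by induction on $d$ that $\cl W(Q)$ is a strong test if $Q$ is not tame. Recall that wild systems are strong tests. For $d\le1$ every polytope is tame. For $d=2$ the polygon $Q$ has at least five sides, and Lemma \ref{lem-base}(1) applies.

Let $d\ge3$. By Lemma \ref{lem-face} and induction, we may assume that all facets and vertex figures of $Q$ are tame. Proposition \ref{prop-comb} in the appendix then forces $d=3$. By Lemma \ref{lem-base}(2) we may also assume that any two vertices lie on a common facet.

Let $Q$ have $n$ vertices, $e$ edges and $k$ quadrilateral facets. The other facets are triangles, so Euler's formula gives $e=3n-6-k$. Each pair of non-adjacent vertices is a diagonal of exactly one quadrilateral, so $\binom n2=e+2k$. Hence
$$
k=\tfrac12(n-3)(n-4),\qquad 0\le2e-3n=(n-4)(6-n).
$$
For $n=4$ and $n=5$ we get a tetrahedron and a pyramid over a quadrilateral, which are tame. So $n=6$ and $2e=3n$. Then $Q$ is simple and each vertex has two non-neighbours, so Lemma \ref{lem-base}(1) applies.
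\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In case (1), $A(K)=\ell^\infty_m$ is nuclear. Case (3) follows from Theorem \ref{thm-order} and Lemma \ref{lem-test}(1).

Consider case (2). The cone over any quadrilateral is linearly isomorphic to the cone over the square. So $A(K)$ is completely order isomorphic, perhaps not unitally, to a direct sum of copies of $\bb C$ and of at least one copy of $\cl W_{2,2}$. By functoriality we may assume that $A(K)=\cl W_{2,2}$. This system is C*-nuclear, so the equality in question reads $\cl S\oc\cl W_{2,2}=\cl S\omax\cl W_{2,2}$. The only three dimensional C*-algebra is $\ell^\infty_3$, so $\cl W_{2,2}$ is not a C*-system. Theorem \ref{thm-cmax} gives (2).

Finally, the cone $\cl W_{n,k}^+$ has as a base the product of $n$ simplices with $k$ vertices each. A vertex of this product has $k^n-1-n(k-1)$ non-neighbours, which is more than one unless $(n,k)=(2,2)$. A vertex of a tame polytope has at most one.
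\end{proof}

\begin{remark}
Theorem \ref{thm-order} fails for general operator systems, so the matrix levels in Theorem \ref{thm-main} are needed. Let $\cl S$ be $M_2$, regarded as a system of functions on its state space, and let $\cl W\subset\ell^\infty_m$. A positive element of $\cl S\omin\cl W$ is an $m$-tuple of positive matrices, so it is positive in $M_2\omin\cl W=M_2\omax\cl W$. As $\id:M_2\to\cl S$ is ucp, it is positive in $\cl S\omax\cl W$. But $\cl S$ is not a C*-algebra, since its C*-envelope is commutative and its state space is a ball. By Theorem \ref{thm-cmax} it is not nuclear.
\end{remark}

Theorem \ref{thm-main} shows that a subsystem of $\ell^\infty_m$ is either C*-nuclear or a test for nuclearity. We have not been able to decide the corresponding statement for matrices.

\begin{question}
Is every operator subsystem of $M_n$ either C*-nuclear or a test for nuclearity?
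\end{question}

\section{Partition of Unity and Lifting Properties}

Write $a<b$ if $b-a$ is positive and invertible. Following \cite{K15}, a unital C*-algebra $\cl A$ has the \textit{$m$-partition of unity property} if any $m$ elements $0<b_k<1$ of $\cl A$ can be written as $b_k=\sum_{i,j}c^k_{ij}a_{ij}$. Here $[a_{ij}]\in M_n(\cl A)^+$ is independent of $k$ and satisfies $\sum_ia_{ii}=1$, and the $[c_{ij}^k]$ are scalar matrices with $0<[c^k_{ij}]<I_n$. Kavruk showed that the property always holds for $m=2$, and that $\cl A$ is nuclear when all matrix algebras over $\cl A$ have it for $m=3$. The matrix algebras can be dropped.

\begin{corollary}
A unital C*-algebra is nuclear if and only if it has the $3$-partition of unity property.
\end{corollary}

\begin{proof}
By \cite[Proposition 3.1]{K15}, the property holds exactly when $\cl A\omin\cl W_{3,2}$ and $\cl A\omax\cl W_{3,2}$ have the same positive cone. (That proposition writes the two indices in the opposite order.) Apply Theorem \ref{thm-order}.
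\end{proof}

A finite dimensional operator system $\cl W$ has the \textit{lifting property} if every ucp map from $\cl W$ into a quotient of a unital C*-algebra has a ucp lift. The three dimensional systems without this property constructed in \cite{Sch,Ha} have infinite dimensional C*-envelopes. Examples already occur in $\ell^\infty_5$ and in $M_3$.

\begin{corollary}
For a polytope $K$ the following are equivalent: $K$ is tame; $A(K)$ is C*-nuclear; $A(K)$ has the lifting property. The system $\spn\{1,J,J^*\}\subset M_3$ does not have the lifting property.
\end{corollary}

\begin{proof}
By \cite[Theorem 8.6]{KPTT2}, $\cl W$ has the lifting property exactly when $\cl W\omin B(H)=\cl W\omax B(H)$ for all $H$. The C*-algebra $B(\ell^2)$ is not nuclear. Apply Theorems \ref{thm-main} and \ref{thm-jordan}.
\end{proof}

\section{Appendix}

The faces of a join are the joins of faces of its factors. So the faces of a tame polytope are tame. Its quadrilateral faces are its quadrilateral factors, which are pairwise disjoint. Call a vertex of a tame polytope \textit{free} if it lies in no quadrilateral face. The convex hull of a face and some free vertices is again a face. A three dimensional tame polytope is a tetrahedron or a pyramid over a quadrilateral.

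We write $Q/a$ for the vertex figure of $Q$ at $a$. Its faces correspond to the faces of $Q$ through $a$, and we label its vertices by the neighbours of $a$.

\begin{proposition}\label{prop-comb}
A polytope $Q$ of dimension $d\ge4$ is tame if all its facets and vertex figures are tame.
\end{proposition}

\begin{proof}
Suppose first that $Q$ has no quadrilateral face. Then its facets are simplices. Each $Q/a$ is tame, simplicial and of dimension at least three, so it is a simplex. A simple and simplicial polytope of dimension at least three is a simplex, and we are done.

Otherwise, consider triples $(F,a,b)$ where $F$ is a quadrilateral face and $ab$ is an edge of $F$. Let $b'$ be the other neighbour of $a$ in $F$. Call the triple \textit{bad} if $b$ is not free in $Q/a$. Equivalently, $a$ is the apex of a three dimensional face $G$ that is a pyramid over a quadrilateral $F'\ni b$. We claim that there are no bad triples.

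Let $(F,a,b)$ be bad. We have $F\ne F'$, and $F'$ is the only quadrilateral face of $G$. So $F\cap G$ is the edge $ab$. In $Q/a$, the quadrilateral factor $G/a$ and the vertex $b'$ span a three dimensional face. The corresponding four dimensional face of $Q$ contains the intersecting quadrilaterals $F$ and $F'$. It is not tame, so it is $Q$ itself. Thus $d=4$ and $Q/a$ is a pyramid over $G/a$ with apex $b'$. The facets containing $F$ correspond to the two triangles of $Q/a$ on the edge $bb'$. We conclude:
\begin{itemize}
\item[$(\dagger)$] the edge $ab'$ lies in four facets of $Q$, and the two facets containing $F$ are the pyramids over $F$ whose apices are the neighbours of $b$ in $F'$.
\end{itemize}
Let $x$ be one of these neighbours. Then $(F',x,b)$ is bad, with $F$ in the role of $F'$. By $(\dagger)$ for this triple, both neighbours $a,c$ of $b$ in $F$ are apices of pyramids over $F'$. So $(F,c,b)$ is bad as well. By $(\dagger)$, each of the edges $ab'$ and $cb'$ lies in four facets. Then the three dimensional tame polytope $Q/b'$ has two vertices of degree four, which is impossible. This proves the claim.

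Fix a quadrilateral face $F$. Let $a$ be any of its vertices, with neighbours $b,b'$ in $F$, and let $x$ be a neighbour of $a$ outside $F$. Since $b$ and $b'$ are free, $bb'x$ is a face of $Q/a$. So $x$ is the apex of a face that is a pyramid over $F$, and $x$ is adjacent to every vertex of $F$. Hence all four vertices of $F$ have the same set $V$ of neighbours outside $F$.

Since $b$ is free in $Q/a$, some facet of $Q$ contains $a$ and all its neighbours except $b$. This facet contains $V$ and meets $F$ in the edge $ab'$. Place $Q$ in an affine hyperplane of $\bb R^{d+1}$ missing the origin. We obtain four linear functionals that vanish on $V$ and cut out the four edges of $F$. Therefore $\spn F\cap\spn V=0$.

The edges at $a$ generate the tangent cone of $Q$ at $a$, so
$$
\cone Q\subset\big(\bb Ra+\cone\{b,b'\}\big)\oplus\cone V .
$$
Intersecting over the four vertices $a$ of $F$ gives $\cone Q=\cone F\oplus\cone V$. So $Q$ is the join of $F$ and the convex hull of $V$. The latter is a proper face of $Q$, hence tame, and so $Q$ is tame.
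\end{proof}

\end{document}
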